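\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}

\title{Exact balance functions and the maximal narrowing\\ in the coalescence model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

The coalescence model with correlated quark-antiquark pairs is solved in the
limit of high multiplicity, with every constituent used exactly once and
without Gaussian approximations. The known reduction of the r.m.s.\ width of the
pion balance function by $\sqrt2$ is proved to be the largest possible for
uncorrelated cluster decay and a positive semidefinite coalescence kernel. All
cases of equality are identified. For boost-invariant coalescence in
pseudorapidity, the pion and baryon balance functions are found in closed form at
any coalescence range. They accommodate the small width seen in central heavy ion
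collisions and reverse the earlier prediction for baryons.

\end{abstract}

{\bf 1.} The charge balance function \cite{bdp} measured in Au+Au collisions
narrows with centrality: its mean width in pseudorapidity falls from about 0.65
to about 0.55 \cite{star}. Bialas \cite{b} explained this by coalescence. Neutral
clusters emit $q\bar q$ pairs and a pion takes the average pseudorapidity of two
constituents, which reduces the width by $\sqrt2$. For baryons, Bialas and
Rafelski \cite{br} obtained $\sqrt3$. Both calculations use Gaussians and keep
only the process in which the hadron and the antihadron are built from the same
clusters. It was suggested in \cite{b} that the effect does not depend on such
details.

Later work gave different answers. Fries, Bass and M\"uller \cite{fbm}
transferred quark correlations to hadrons to first order, with no constraint on
the number of quarks used. Song, Shao and Liang \cite{ssl} respected this
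constraint in a Monte Carlo model and found a slight {\it broadening}. Pratt
\cite{pr} treated thermal hadronization of zero range. He obtained the quark
correlation plus a contact term, with weights fixed by susceptibilities.

Here we solve the model of \cite{b} at high multiplicity, including all
combinations of clusters, neutral mesons, and exact conservation of the
constituents. The solution, Eq.~(\ref{main}), holds for arbitrary cluster and
coalescence distributions. The formula of \cite{b} and the forms found in
\cite{fbm,pr} appear as three special cases.

From the solution we obtain a sharp inequality. Let $\sigma$ be the r.m.s.\
separation of the quark and the antiquark of one cluster. If clusters decay
without correlations and the coalescence kernel is positive semidefinite, the
pion balance function satisfies
\be
\la\delta^2\ra\ \geq\ \sigma^2/2 . \label{bound}
\ee
This is true for any cluster spectrum, any flow, any range of coalescence in
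position and momentum, and any fraction of neutral mesons. Thus the factor
$\sqrt2$ is the optimum, and we determine when it is reached.

When coalescence depends only on pseudorapidity differences, we find explicit
formulae for pions and baryons and a sharp bound on the mean width
$\la|\delta|\ra$. The baryon balance function is then the broader of the two
whenever baryons take at most one third of the quarks, contrary to \cite{br}. To
our knowledge, these formulae at nonzero range and the two bounds are new.

{\bf 2.} Consider neutral events containing $N_{ch}$ hadrons with charges
$Q_j=\pm1$ and pseudorapidities $\eta_j$. At full acceptance the balance function
$B(\delta)$ is defined by
\be
\int d\delta\, B(\delta)\,G(\delta)=-\frac1{\la N_{ch}\ra}
\Big\la\sum_{j\neq l}Q_jQ_l\,G(\eta_j-\eta_l)\Big\ra \label{def}
\ee
for any function $G$. It is normalized to unity, and its moments are denoted by
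$\la|\delta|\ra$ and $\la\delta^2\ra$. Taking $G=e^{ik\delta}$ and $G=\delta^2$,
and using $\sum Q_j=0$, we have
\be
\hat B(k)=1-\frac{\la|\sum_jQ_je^{ik\eta_j}|^2\ra}{\la N_{ch}\ra};\qquad
\la\delta^2\ra=\frac{2\la(\sum_jQ_j\eta_j)^2\ra}{\la N_{ch}\ra}. \label{dip}
\ee
The second relation expresses the width through the dipole moment of the event,
as is familiar for charged fluids \cite{ma}. The same definitions apply to baryon
number.

As in \cite{b,br}, each of $N$ clusters gives one $u\bar u$ or $d\bar d$ pair,
and the pseudorapidity of a hadron is the average over its constituents.

{\bf 3.} One case can be settled at once. Assign $t=1/2$ to $u,\bar d$ and
$t=-1/2$ to $d,\bar u$. For a charged pion, $Q\eta$ is the sum of $t\eta$ over
its two constituents. If all constituents end in charged pions, then
\be
\sum_jQ_j\eta_j=\frac12\sum_{\rm clusters}\pm(\eta_q-\eta_{\bar q}), \label{cons}
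\ee
however they are paired. Assume only that the distribution of events is unchanged
when the quark and the antiquark of any one cluster exchange pseudorapidities.
The cross terms in the square of (\ref{cons}) then average to zero. Since
$N_{ch}=N$, Eq.~(\ref{dip}) gives $\la\delta^2\ra=\sigma^2/2$.

If all constituents end in baryons and antibaryons, the factor $1/2$ in
(\ref{cons}) becomes $1/3$ and $N_{ch}=2N/3$, so that
$\la\delta^2\ra=\sigma^2/3$.

In these extreme cases the factors of \cite{b,br} are therefore exact for every
$N$, every pairing rule and arbitrary correlations between clusters. Neutral
hadrons, however, hide a part of the dipole moment. To include them we need a
complete description of the pairing.

{\bf 4.} Divide phase space into finitely many cells $x$, with pseudorapidities
$\eta_x$. The label $x$ may also specify position and transverse momentum.
Clusters are independent and have either flavour with probability $1/2$. The
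quark and the antiquark of a cluster fall into cells $x,y$ with probability
\be
\mu_xL_{xy}=\mu_yL_{yx};\qquad \sum_yL_{xy}=1,
\ee
where $\mu_x>0$ is the single quark distribution. With the scalar product
$(f,g)=\sum_x\mu_xf_x^*g_x$, the matrix $L$ is self-adjoint and $-1\leq L\leq1$.
We write
\be
\|f\|_L^2=(f,(1-L)f),\qquad\mbox{so that}\qquad \sigma^2=2\|\eta\|_L^2 .
\ee
For uncorrelated decay, $\mu_xL_{xy}=\int dP\rho(P)f(x|P)f(y|P)$, where $P$ is
the state of the cluster. Hence $L\geq0$ as an operator, whatever the cluster
distribution $\rho(P)$ and the flow.

Each of the $N!$ pairings of quarks with antiquarks is given a probability
proportional to the product, over its mesons, of the weights $w\,\Phi(x,y)$. The
kernel $\Phi$ is symmetric and has positive entries. We take $w=r$ for charged
mesons and $w=1-r$ for neutral ones, with $0<r<1$, and put
\be
\lambda=2r-1 .
\ee
The number $r$ will turn out to be the fraction of charged mesons. It equals
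$1/2$ if flavour is irrelevant for pairing, and $2/3$ if only pions are formed,
with isospin symmetry.

By Sinkhorn's theorem \cite{sk}, a matrix with positive entries can be brought to
prescribed positive row and column sums (of equal total) by rescaling its rows
and columns, and the resulting matrix is unique. Hence there are $z_x>0$ such
that\footnote{The $z_x$ are local versions of the normalization factors of the
ALCOR model \cite{al}. Zeros of $\Phi$ are allowed below, provided $K$ exists and
every configuration of constituents can be paired.}
\be
\mu_xK_{xy}=z_x\Phi(x,y)z_y;\qquad\sum_yK_{xy}=1 .
\ee
The product of the $z$'s is common to all pairings, so $\Phi$ may be replaced by
$\mu_xK_{xy}$. Again $K$ is self-adjoint and $-1\leq K\leq1$. Moreover, $K\geq0$
if $\Phi$ is positive semidefinite, as is the case for Gaussians in the relative
position and momentum.

Let $q_i$ be the number of constituents of type $i$ (flavour, quark or antiquark,
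cell). Let $n_\alpha$ be the number of mesons in the state $\alpha$, specified by
the types of both constituents, and let $A_{i\alpha}$ count the constituents of
type $i$ in $\alpha$. There are $\prod q_i!/\prod n_\alpha!$ pairings with given
$n$. Therefore
\be
P(n|q)\propto\prod_\alpha\frac{(Np_\alpha)^{n_\alpha}}{n_\alpha!}
\quad\mbox{for}\quad An=q;\qquad p_\alpha=\frac w2\,\mu_xK_{xy}. \label{law}
\ee
Note that $Ap=\la q\ra/N$.

The two-cluster process of \cite{b} is rare in this ensemble. Let $\kappa$ be the
ratio of the largest to the smallest weight. The partners of two given quarks can
be changed to any other two by altering at most four mesons. Two given clusters
thus exchange partners with probability at most $\kappa^4/[N(N-1)]$. The mean
number of such exchanges is at most $\kappa^4/2$, whereas $B$ must account for a
number of pairs proportional to $N$.

{\bf 5.} We now evaluate fluctuations in (\ref{law}) for $N\to\infty$ at fixed
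cells.\footnote{The Gaussian limit of conditioned Poisson variables is classical
\cite{hab}; for weighted random pairings see \cite{hlp,dlp}. We give the argument
because we need convergence of moments with a fluctuating $q$.} The argument
holds for any finite list of hadron states with $p_\alpha>0$ and
$Ap=\la q\ra/N$, so that it also covers baryons.

Let $F=\sum f_\alpha n_\alpha$ with real $f$ and $\sum p_\alpha f_\alpha=0$.
Split $f$ by least squares:
\be
f=A^Th+f^\perp;\qquad\sum_\alpha A_{i\alpha}p_\alpha f_\alpha^\perp=0
\quad\mbox{for all }i. \label{split}
\ee
We claim that
\be
\lim_{N\to\infty}\frac{\la F^2\ra}N=\frac{{\rm Var}(h\cdot q)}N
+\sum_\alpha p_\alpha f_\alpha^2-\sum_\alpha p_\alpha(A^Th)_\alpha^2 , \label{lem}
\ee
where the first term on the right does not depend on $N$.

To prove this, put $X=(n-Np)/\sqrt N$ and $\xi=AX=(q-\la q\ra)/\sqrt N$. Then
$F/\sqrt N=h\cdot\xi+f^\perp\cdot X$. Decompose $X=X^\parallel+X^\perp$, with
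$X^\perp\in\ker A$ and $X^\parallel$ orthogonal to $\ker A$ in the metric
$\sum X_\alpha^2/p_\alpha$. The vector $X^\parallel$ is a fixed linear function
of $\xi$. By (\ref{split}), the vector with components $p_\alpha f_\alpha^\perp$
lies in $\ker A$, and so $f^\perp\cdot X^\parallel=0$. At fixed $q$, $X^\perp$
runs over a shifted lattice in $\ker A$, of dimension $D=\dim\ker A$ and spacing
proportional to $N^{-1/2}$.

Let $P_0(n)$ be the product of the $d$ Poisson distributions with means
$Np_\alpha$. By Stirling's formula, a factor with mean $m$ equals
$(n+1)^{-1/2}e^{-J}$ up to a factor bounded above and below, where
$J=n\log(n/m)-n+m$ obeys
\[
\frac{(n-m)^2}{2\max(n,m)}\leq J\leq\frac{(n-m)^2}m .
\]
Since $0\leq n_\alpha\leq2N$, this gives\footnote{Here $c,C$ denote positive
constants independent of $N$. If $n_\alpha<Np_\alpha/2$, then $X_\alpha^2$ is of
order $N$ and the exponential absorbs the missing power of $N$.}
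\be
c\,e^{-C|X|^2}\leq N^{d/2}P_0(n)\leq C\,e^{-c|X|^2}. \label{st}
\ee
Suppose $|\xi|\leq\epsilon\sqrt N$, with $\epsilon$ small and $N$ large. The ball
$|X^\perp|\leq1$ contains at least $cN^{D/2}$ lattice points, all with $n\geq0$.
Using them to bound the normalization of (\ref{law}) from below, and summing the
upper bound in (\ref{st}) over $|X|>R$, we find
\be
P(|X|>R\,|\,q)\leq C\,e^{C|\xi|^2-cR^2}. \label{tail}
\ee
Hence the conditional mean of $|X|^4$ is at most $C(1+|\xi|^4)$. The same is true
for $|\xi|>\epsilon\sqrt N$, because $|X|\leq C\sqrt N$ always. As $q$ is a sum of
$N$ independent bounded vectors, $\la|\xi|^4\ra$ is bounded, and so is
$\la|X|^4\ra$. Large values of $\xi$ and $X$ thus contribute arbitrarily little
to second moments, uniformly in $N$.

For bounded $X$, Stirling's formula gives
$P_0\propto\exp(-\sum X_\alpha^2/2p_\alpha)[1+o(1)]$ uniformly, and the lattice
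sums tend to integrals. Therefore $X^\perp$ becomes a centred Gaussian on
$\ker A$, independent of $\xi$. The variance of $f^\perp\cdot X^\perp$ is
$\sum p_\alpha(f_\alpha^\perp)^2$, which by (\ref{split}) equals the last two
terms of (\ref{lem}). This proves the claim. The moment bound also shows that
$\la n_\alpha\ra/N\to p_\alpha$. Complex $f$ are treated by adding the results
for the real and imaginary parts.

{\bf 6.} For pions we take $f_\alpha=Q_\alpha\,g(x,y)$ with a symmetric function
$g$, and define $\bar g_x=\sum_yK_{xy}g(x,y)$. We look for a solution of
(\ref{split}) of the form $h_i=t_ih_x$. Then $A^Th$ equals $\pm(h_x+h_y)/2$ for
charged mesons and $\pm(h_x-h_y)/2$ for neutral ones. All four kinds of
constituents give the same condition,
\be
\sum_yK_{xy}\left[r\Big(g(x,y)-\frac{h_x+h_y}2\Big)-(1-r)\frac{h_x-h_y}2\right]=0 .
\ee
Since $|\lambda|<1$, it is solved by
\be
h=2r\,(1+\lambda K)^{-1}\bar g . \label{h}
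\ee
The three terms of (\ref{lem}) are now
\be
\frac{\la|F|^2\ra}N\ \to\ \frac12(h,(1-L)h)+r\sum_{xy}\mu_xK_{xy}|g(x,y)|^2
-\frac12(h,(1+\lambda K)h), \label{var}
\ee
and $\la N_{ch}\ra/N\to r$. Introducing this into (\ref{dip}) with
$g=\exp[ik(\eta_x+\eta_y)/2]$, we obtain
\be
\hat B(k)=2r\left(\bar g,\ (1+\lambda K)^{-1}(L+\lambda K)(1+\lambda K)^{-1}\bar g\right).
\label{main}
\ee
This is the general solution.\footnote{If $g$ is set to zero for pions outside a
given region, the right-hand side gives the sum (\ref{def}) with $G=e^{ik\delta}$
restricted to that region. Arbitrary acceptance cuts are thus included.}

The result of \cite{b} is recovered as follows. Suppose that the system consists
of separate sources, each containing many clusters. Within a source, let the
constituents be emitted independently and be paired regardless of their momenta.
Then $K=L$ is the projector which averages over a source, and (\ref{main})
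reduces to $\hat B=(\bar g,K\bar g)$. If the sources differ only by a shift in
pseudorapidity, this is
\be
\hat B(k)=b(k/2)^2, \label{bi}
\ee
where $b(k)=\la e^{ik(\eta_q-\eta_{\bar q})}\ra$ describes one cluster. For
Gaussians, (\ref{bi}) is the large-acceptance formula of \cite{b}. It holds here
for every $r$.

{\bf 7.} To find the width in general, take $g=(\eta_x+\eta_y)/2$ and define
\be
\psi=(1+\lambda K)^{-1}\eta;\qquad v=(1-K)\psi .
\ee
Then $\bar g=(1+K)\eta/2$, and
\be
\eta=v+2rK\psi;\qquad h=r(1+K)\psi=rv+2rK\psi . \label{eh}
\ee
The middle term of (\ref{var}) is $r(\eta,(1+K)\eta)/2$. Using (\ref{dip}) and
the identity $1+\lambda K-r(1+K)=(1-r)(1-K)$, we get
\be
\la\delta^2\ra=\frac1r\|h\|_L^2+(1-r)\left(\psi,(1-K^2)(1+\lambda K)\psi\right).
\ee
When the squares are expanded with the help of (\ref{eh}), the mixed terms cancel
in the difference
\be
\frac1r\|h\|_L^2-\|\eta\|_L^2=(1-r)\left[4r\|K\psi\|_L^2-\|v\|_L^2\right].
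\ee
Finally, $\|v\|_L^2=(\psi,(1-K)^2\psi)-(v,Lv)$. Collecting the terms, we arrive at
\begin{align}
\la\delta^2\ra=\frac{\sigma^2}2+(1-r)\Big\{&4r\|K\psi\|_L^2+(v,Lv)\nonumber\\
&+\big(\psi,K(1-K)[2+\lambda(1+K)]\psi\big)\Big\}. \label{sq}
\end{align}

The operator $2+\lambda(1+K)$ is strictly positive. If $K\geq0$ and $L\geq0$,
each of the three terms in the braces is nonnegative. This proves (\ref{bound}).

Equality requires $LK\psi=K\psi$, $Lv=0$ and $K(1-K)\psi=0$. By (\ref{eh}), this
means that
\be
\eta=Y+\theta,\qquad KY=LY=Y,\qquad K\theta=L\theta=0 , \label{eq}
\ee
with $Y=2rK\psi$ and $\theta=v$. Conversely, (\ref{eq}) gives $\psi=Y/2r+\theta$
and all three terms vanish. So the full factor $\sqrt2$ is reached precisely when
the pseudorapidity of a constituent consists of two parts. One is shared both
with its cluster partner and with its coalescence partner. The other has zero
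mean when the state of either partner is given. The separate sources of section 6
have this property, and so the bound is sharp for every $r$.

Correlations in cluster decay, also considered in \cite{b}, can give $L$ negative
eigenvalues. We still have $(v,Lv)\geq-\|v\|_L^2/2$, because $L\geq-1$. The first
term in the braces equals $\|\eta-v\|_L^2/r$. With $a=\|v\|_L/\|\eta\|_L$, the
braces are thus at least
$[(1-a)^2/r-a^2/2]\,\|\eta\|_L^2\geq-\|\eta\|_L^2/(2-r)$. For $K\geq0$ and
{\it any} cluster decay we therefore have
\be
\la\delta^2\ra\geq\frac{\sigma^2}{2(2-r)} .
\ee

{\bf 8.} Consider now a boost-invariant system in which, as in \cite{b}, $\Phi$
depends only on the pseudorapidity difference $\varepsilon$ of the coalescing
constituents. Let $\phi(k)=\la\cos k\varepsilon\ra$ and
$s^2=\la\varepsilon^2\ra$, with averages weighted by $\Phi$. Both $K$ and $L$ are
convolutions.\footnote{We place an odd number of equal cells on a circle and take
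the midpoint of the shorter arc as the position of the meson. After $N\to\infty$,
the cell size is sent to zero and the circumference to infinity.} The function
$\bar g=\phi(k/2)e^{ik\eta}$ is their common eigenvector, with eigenvalues
$\phi(k)$ and $b(k)$. Eq.~(\ref{main}) becomes
\be
\hat B(k)=2r\,\phi(k/2)^2\,\frac{b(k)+\lambda\phi(k)}{[1+\lambda\phi(k)]^2},
\label{pi}
\ee
and its expansion at $k=0$ gives
\be
\la\delta^2\ra=\frac{\sigma^2+(1-r)s^2}{2r}. \label{piw}
\ee

For $r\to1$ the range drops out of (\ref{piw}), in agreement with section 3. For
$r=1/2$ we have $\hat B=\phi(k/2)^2b(k)$. This is a smeared quark correlation, of
the type kept in \cite{fbm}, and the width increases, as it does in \cite{ssl}.
For $s=0$ we have $\hat B=1-(1-b)/2r$, which is the two-component form of
\cite{pr}. In general, the r.m.s.\ width is reduced if and only if
$(1-r)s^2<(2r-1)\sigma^2$.

The mean width can also be bounded. Take $r\geq1/2$ and $b\geq0$, the latter
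being true for uncorrelated decay. Write (\ref{pi}) as
\be
\hat B=U\left[1-\frac{1-b}{1+\lambda\phi(k)}\right];\qquad
U=\frac{2r\,\phi(k/2)^2}{1+\lambda\phi(k)} .
\ee
The Schwarz inequality gives $2\phi(k/2)^2\leq1+\phi(k)$, and
$r(1+\phi)\leq1+\lambda\phi$. Hence $0\leq U\leq1$. Since
$1+\lambda\phi\leq2r$, the bracket is at most $1-(1-b)/2r$, which is nonnegative.
It follows that, for every $k$,
\be
1-\hat B(k)\geq\frac{1-b(k)}{2r}.
\ee
Integrating with the help of
$|\delta|=\int dk\,(1-\cos k\delta)/(\pi k^2)$, we obtain
\be
\la|\delta|\ra\geq\frac1{2r}\,\la|\eta_q-\eta_{\bar q}|\ra . \label{mod}
\ee
Equality holds at zero range. The mean width can thus be reduced by a factor
$2r$, which approaches 2 when neutral mesons are rare. The r.m.s.\ and the mean
width scale differently because $B$ is not Gaussian.

{\bf 9.} To include baryons in the setting of section 8, we add three-quark and
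three-antiquark states to (\ref{law}). Their weights $p_\alpha$ are taken to be
of finite range, independent of the flavours of the constituents, and invariant
under shifts, reflection and charge conjugation. They are normalized so that
baryons take a fraction $0<\beta<1$ of the quarks. The meson weights are
multiplied by $1-\beta$. For a baryon with constituents at
$\eta_1,\eta_2,\eta_3$ and their average $\eta$, define
\be
\phi_B(k)=\la\cos k(\eta_1-\eta_2)\ra;\qquad\tau(k)=\la\cos k(\eta_1-\eta)\ra .
\ee

We now take $f=\pm e^{ik\eta}$ for baryons and antibaryons, and
$h_i=\pm He^{ik\eta_x}$ for quarks and antiquarks. Condition (\ref{split}) reads
\be
\beta\tau=H(1+\Lambda);\qquad\Lambda(k)=2\beta\phi_B(k)-(1-\beta)\phi(k).
\ee
The right-hand side of (\ref{lem}) is $2H^2(1-b)+2\beta/3-2H^2(1+\Lambda)$, and
$\la N_{ch}\ra/N\to2\beta/3$. The balance function of baryon number is therefore
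\be
\hat B_B(k)=3\beta\,\tau(k)^2\,\frac{b(k)+\Lambda(k)}{[1+\Lambda(k)]^2}. \label{ba}
\ee
We expand at $k=0$, using $\Lambda(0)=3\beta-1$ and
$\la(\eta_1-\eta)^2\ra=\la(\eta_1-\eta_2)^2\ra/3$. The size of the baryon
cancels, leaving
\be
\la\delta^2\ra_B=\frac{\sigma^2+(1-\beta)s^2}{3\beta}. \label{baw}
\ee
The value $\sigma^2/3$ of \cite{br} is approached only for $\beta\to1$.

The pion calculation changes little. The other two quarks of a baryon have zero
mean $t$, so (\ref{h}) is replaced by
$h=2r(1-\beta)(1+\lambda'K)^{-1}\bar g$, with $\lambda'=(1-\beta)\lambda$.
Eq.~(\ref{pi}) then holds with $\lambda\to\lambda'$ and with the prefactor
$2r(1-\beta)$. Normalizing it to unity, we find for $r\geq1/2$ and $\beta\leq1/3$
\be
\la\delta^2\ra_\pi=\frac{s^2}2+\frac{\sigma^2-\lambda's^2}{1+\lambda'}
\ \leq\ \sigma^2+\frac{s^2}2\ \leq\ \la\delta^2\ra_B . \label{ord}
\ee
The condition $\beta\leq1/3$ means at most one baryon per six
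mesons.\footnote{At zero range the contact term in (\ref{ba}) changes sign at
$\beta=1/3$, as noticed in \cite{pr}.} The ratio of the baryon to the pion
r.m.s.\ width is then at least 1, at any range, instead of $\sqrt{2/3}$.

The latter ratio does apply to the separate sources of section 6. There the
hadrons of a source have independent momenta, and each source is neutral. Baryons
therefore distinguish the two ways in which coalescence may proceed.

{\bf 10.} For a comparison with \cite{star} we use (\ref{pi}) with the inputs of
\cite{b}. These are a Gaussian $b(k)$ with $\sigma=1.23$, representing isotropic
uncorrelated decay, and the acceptance $|\eta|<1.3$. We take a Gaussian $\Phi$
and no transverse flow. Expanding the denominator of (\ref{pi}) gives
\be
B=2r\sum_{n\geq0}(n+1)(-\lambda)^n
\left[{\cal G}_{\sigma^2+(n+1/2)s^2}+\lambda\,{\cal G}_{(n+3/2)s^2}\right],
\label{ser}
\ee
where ${\cal G}_{u^2}$ is the normalized Gaussian of variance $u^2$.

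The acceptance multiplies $B$ by $1-|\delta|/W$ for $|\delta|<W=2.6$ \cite{jp}.
With this weight, the zeroth and the first absolute moment of ${\cal G}_{u^2}$ are
\be
I_0=E-\sqrt{\frac2\pi}\,\frac uW\left(1-e^{-W^2/2u^2}\right);\qquad
I_1=\sqrt{\frac2\pi}\,u-\frac{u^2}WE ,
\ee
where $E={\rm erf}(W/\sqrt2u)$. The observed width is the ratio of the series
(\ref{ser}) evaluated with $I_1$ and with $I_0$. The quark distribution itself
gives 0.67. For $r=2/3$ the series converges quickly and yields
\begin{center}
\begin{tabular}{c|cccc}
$s$ & 0 & 0.2 & 0.4 & 0.6\\ \hline
$\la|\delta|\ra$ & 0.44 & 0.50 & 0.55 & 0.60
\end{tabular}
\end{center}
The value for central collisions is met at $s\approx0.4$. For $r=1/2$, on the
other hand, $B$ is a Gaussian of variance $\sigma^2+s^2/2$, and the width cannot
fall below 0.67.

This comparison is only indicative. The range $s$ is adjusted, and we have not
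estimated corrections at finite $N$. We have also ignored baryons, strange
quarks, resonance decays and the removal of the lowest bin in \cite{star}.
Moreover, (\ref{bi}) gives about 0.55 as well \cite{br}, so the pion width alone
does not select the mechanism. Protons are more informative. Their balance
function at RHIC is broader than that of pions \cite{pp}, and it is also wide at
the LHC \cite{alice}. This agrees in direction with (\ref{ord}), although protons
carry only a part of the baryon number.

{\bf 11.} In conclusion, the balance function of the coalescence model with exact
counting of constituents is given, at high multiplicity, by (\ref{main}). The
narrowing by $\sqrt2$ proposed in \cite{b} is exact when all constituents form
charged pions. With neutral mesons it is the largest possible reduction of the
r.m.s.\ width for uncorrelated decay and a positive semidefinite kernel, and it
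is attained only under the condition (\ref{eq}). For coalescence in
pseudorapidity, the widths are fixed by the fractions of quarks entering charged
pions and baryons and by the range of coalescence. The pion balance function can
then be as narrow as observed, while that of baryons is broader.

\end{document}
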